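\documentclass[letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{mathrsfs}
\usepackage{amssymb}

\title{Simplicial models for symmetric monoidal model categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\M}{\mathscr{M}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\N}{\mathscr{N}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\sSet}{s\mathbf{Set}}
\newcommand{\Inj}{\mathbf{Inj}}
\newcommand{\Op}{\mathrm{op}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\begin{abstract}
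  We show that every symmetric monoidal model category is joined by
  strong symmetric monoidal Quillen equivalences to a left proper
  simplicial one with cofibrant unit.  No cofibrant generation,
  presentability, properness or monoid axiom is assumed.  The one
  hypothesis is set-theoretic: the cardinality of the ambient universe
  is a Mahlo cardinal.  Subject to this, and with factorizations not
  required to be functorial, the result answers the symmetric case of
  Hovey's tenth problem.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Every model category has mapping spaces, but in general they are
defined only up to homotopy.  In a simplicial monoidal model category
they are part of the structure, and they respect both composition and
tensor products strictly.  The tenth problem on Hovey's list
\cite{hoveylist} asks whether anything is lost by assuming such a
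structure: is every monoidal model category Quillen equivalent to a
simplicial monoidal one?

The published results in this direction rely on a set of generators.
Without the tensor product, Dugger \cite{duggerreplacing,duggerpres}
and Rezk, Schwede and Shipley \cite{rss} construct simplicial
replacements for large classes of cofibrantly generated model
categories.  Isaacson \cite{isaacson} enriches a combinatorial
symmetric monoidal model category over symmetric cubical sets, assuming
a cofibrant unit and the monoid axiom.  Nikolaus and Sagave \cite{ns}
give simplicial models for presentably symmetric monoidal
$\infty$-categories.  Arakawa \cite{arakawa} settles Hovey's problem
for combinatorial symmetric monoidal model categories and records the
general question as open.  We remove all hypotheses on the symmetric
monoidal model category.

\begin{theorem}\label{thm:main}
  Suppose the cardinality of the universe is a Mahlo cardinal.  For
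  every symmetric monoidal model category $\M$ there is a chain of
  strong symmetric monoidal left Quillen equivalences
  \[
    \M \longleftarrow \M_1 \longrightarrow \B \longleftarrow \K
    \longrightarrow \N'
  \]
  in which $\N'$ has the following properties.
  \begin{enumerate}
  \item There is a strong symmetric monoidal left Quillen functor
    $\sSet\to\N'$.  In particular $\N'$ is a simplicial model category
    and its unit is cofibrant.
  \item $\N'$ is left proper and its cofibrations are monomorphisms.
  \end{enumerate}
\end{theorem}

The theorem falls short of the broadest reading of Hovey's question in
three ways.  We treat only symmetric tensor products.  The
factorizations we construct are not claimed to be functorial, as they
are required to be in \cite{hovey}.  Finally, we do not know whether
the Mahlo hypothesis can be dropped; it is used once, in Section
\ref{sec:towers}.

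As in Dugger's work, we would like to localize a category of simplicial
presheaves on $\M$.  The difficulty is to factor a map $X\to Y$ as a
weak equivalence followed by a fibration.  The construction of Cassidy,
H\'ebert and Kelly \cite{chk} suggests a transfinite tower of
fibrations $Y_j\to Y$, but its limit need not have the homotopy type of
$X$.  We correct the limit by enlarging the category.  Given a tower
$T_j$ and a cone $A\to T_j$, we adjoin an object $I$ with maps
\[
  A\longrightarrow I\longrightarrow T_j .
\]
This generalizes the adjunction of an interval $e\amalg e\to I\to e$,
and the objects of the enlarged category are a kind of symmetric
cubical object.  To control their pushouts we prove an Eilenberg--Zilber
lemma in the spirit of \cite{bm,isaacson}.  It requires the tower to
consist of strong epimorphisms, so we first replace $\M$ by a model
category whose unit is a quotient of an acyclic object.

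The paper has two parts.  Part \ref{part:one} makes this replacement,
sets up a category of sheaves, and describes the effect of adjoining
intervals.  Part \ref{part:two} chooses the intervals, constructs the
model structure, and compares it with $\M$.

\subsection{Conventions}
We fix a Grothendieck universe, call its members small, and write
$\kappa$ for its cardinality.  That $\kappa$ is \emph{Mahlo} means that
every closed unbounded subset of $\kappa$ contains a regular cardinal.
Model categories are locally small, have at most $\kappa$ isomorphism
classes of objects, and have all small limits and colimits.  A
\emph{symmetric monoidal model category} is closed, satisfies the
pushout-product axiom, and has a cofibrant replacement $Q\to e$ of its
unit such that $Q\otimes X\to X$ is a weak equivalence for cofibrant
$X$.  Monoidal Quillen functors are required to take $Q\to e$ to a weak
equivalence.  From now on, ``monoidal'' means symmetric monoidal.

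\part{Adjoining intervals}\label{part:one}

\section{Preliminaries}\label{sec:prelim}
We write $f\odot g$ for the pushout-product of two arrows and $[f,g]$
for their pullback-hom.  Following \cite{isaacson}, $f$ is a
\emph{virtual cofibration} if $f\odot{-}$ preserves cofibrations and
acyclic cofibrations.  An epimorphism is \emph{strong} if it is left
orthogonal to all monomorphisms.  If $gf$ is a regular epimorphism,
then $g$ is strong.  If $f$ is strong, then $[f,g]$ is invertible for
every monomorphism $g$, and hence $f\odot g$ is invertible for every
epimorphism $g$.

We use the following published results.
\begin{enumerate}
\item A presheaf is \emph{small} if it is a small colimit of
  representables.  Small presheaves on a complete category are closed
  under small limits \cite[Corollary 3.9]{daylack}.
\item A class of maps \emph{has solution sets} if, for every $f$, all
  squares from its members to $f$ factor through a small set of such
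  squares.  If also the sources are $\lambda$-presentable for one small
  $\lambda$, the small object argument applies to the class
  \cite{chorny}.
\item The $\infty$-categorical localization $\M_\infty$ of a model
  category has small colimits.  It is also the localization of the
  cofibrant objects, and of the fibrant objects.  Its mapping spaces
  are computed by cosimplicial resolutions, and Quillen pairs induce
  adjunctions.  A localization functor is cofinal, and restriction
  along it is fully faithful on presheaves of spaces.  See
  \cite[Chapter 7]{cisinski} and \cite{dk,mazelgee}.
\end{enumerate}
The next two lemmas are standard.

\begin{lemma}\label{lem:reflect}
  Suppose $\mathscr P$ is a complete and cocomplete closed monoidal
  category and $\Sigma$ is a small set of maps.  Suppose $[V,-]$
  preserves $\lambda$-filtered colimits for every source or target $V$
  in $\Sigma$.  The objects $X$ for which $[f,X]$ is invertible for all
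  $f\in\Sigma$ form a reflective subcategory, closed under
  $\lambda$-filtered colimits and under all functors $[V,-]$.  It is
  closed monoidal, and the reflection is strong monoidal.
\end{lemma}
\begin{proof}
  Add the codiagonals of its members to $\Sigma$.  Push out
  $f\otimes[V,X]$ along the evaluation map for each $f\colon V\to V'$
  in $\Sigma$, and iterate $\lambda$ times.  This gives the reflection.
  The last sentence is Day's reflection theorem \cite{day}.
\end{proof}

\begin{lemma}\label{lem:recognize}
  Suppose $(C,T)$ is a weak factorization system on a complete and
  cocomplete category.  Suppose $W\supseteq T$ is closed under retracts
  and has the two-out-of-three property.  If every map factors as a map
  in $W$ followed by a map with the right lifting property against
  $C\cap W$, then $C$ and $W$ are the cofibrations and weak
  equivalences of a model structure.
\end{lemma}
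\begin{proof}
  Factor the map in $W$ using $(C,T)$ to obtain the second
  factorization axiom.  The retract argument gives the remaining
  lifting axiom.
\end{proof}

\section{Covering the unit}
Suppose $\M$ is a monoidal model category and $G$ is a group of order
$1$ or $2$.

\begin{definition}
  An object $X$ of $\M_G$ is a small $G$-set $S_X$ together with a
  functor $V\mapsto X(V)$ from the poset of nonempty invariant subsets
  of $S_X$ to $\M$.  We put $X(\emptyset)=\emptyset$.  A map $X\to Y$
  is an equivariant map $f\colon S_X\to S_Y$ with natural maps
  $X(V)\to Y(fV)$.  Write $X^G$ for the restriction of $X$ to the fixed
  set $S_X^G$, and put $\gamma X=X(S_X^G)$.
\end{definition}

Limits are given by $V\mapsto\lim X_i(p_iV)$ on $\lim S_{X_i}$, and
colimits by $V\mapsto\colim X_i(q_i^{-1}V)$ on $\colim S_{X_i}$, where
$p_i$ and $q_i$ are the structure maps.  Day convolution makes $\M_G$
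closed monoidal: on the $G$-sets $S_X\times S_Y$ and $S_Y^{S_X}$ we
have
\[
  (X\otimes Y)(V)=\colim_{V'\times V''\subseteq V}X(V')\otimes Y(V''),
  \qquad
  [X,Y](V)=\int_{V'}[X(V'),Y(V\cdot V')].
\]
Here $V\cdot V'$ is the image of $V\times V'$ under evaluation.  We
identify $m\in\M$ with the object having one point and value $m$.

A map $X\to Y$ is a \emph{closed inclusion} if it identifies $X$ with
the restriction of $Y$ to an invariant subset.  The pushout-product of
closed inclusions $X\to X'$ and $Y\to Y'$ is a closed inclusion.
Indeed, a rectangle in $S_X\times S_{Y'}\cup S_{X'}\times S_Y$ lies in
one of the two terms, so the colimit defining the tensor product
decomposes as the required pushout.

\begin{proposition}\label{prop:cover}
  $\M_G$ is a monoidal model category with weak equivalences created by
  $\gamma$.  The functors $\gamma\colon\M_1\to\M$ and $\M_1\to\M_G$
  are strong monoidal left Quillen equivalences.  If $|G|=2$, there is
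  an object $U\in\M_G$ with a $G$-action such that $U/G\cong e$ and
  $\emptyset\to U$ is an acyclic cofibration.
\end{proposition}
\begin{proof}
  We use two classes of generating cofibrations:
  \begin{enumerate}
  \item[(a)] closed inclusions $f$ between objects with trivial action
    such that $\gamma f$ is a cofibration;
  \item[(b)] closed inclusions which add no fixed points.
  \end{enumerate}
  The generating acyclic cofibrations are the maps (a) with $\gamma f$
  acyclic, together with all the maps (b).

  Given $X\to Y$, take either of the two factorizations
  $\gamma X\to z\to\gamma Y$, choosing $z=\emptyset$ if $S_Y^G$ is
  empty.  Below, $p$ denotes the evident maps to $S_Y$.  Define $Z_1$
  on $S_X^G\amalg S_Y^G$ to agree with $X$ on subsets of $S_X^G$, and
  put
  \[
    Z_1(V)=Y(pV)\times_{\gamma Y}z
  \]
  for all other $V$.  Let $X_1=X\amalg_{X^G}Z_1$.  If $G$ is trivial,
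  put $Z=X_1$.  Otherwise define $Z$ on $S_{X_1}\amalg(G\times S_Y)$ to
  agree with $X_1$ on subsets of $S_{X_1}$, and put $Z(V)=Y(pV)$ for
  all other $V$.  Then $Z^G=Z_1$ and $\gamma Z=z$.  The map $X\to Z$ is
  a pushout of a map (a) followed by a map (b).

  The map $Z\to Y$ lifts against (b): send the new orbits into
  $G\times S_Y$.  It lifts against a map $f$ of type (a) whenever
  $z\to\gamma Y$ lifts against $\gamma f$: send the new points into the
  copy of $S_Y^G$ and use the lift in $\M$.  Thus the generating
  classes give two weak factorization systems.  By the retract argument
  $\gamma$ preserves each of the four classes.  A fibration $p$ with
  $\gamma p$ a weak equivalence is a retract of a map $Z\to Y$ for
  which $z\to\gamma Y$ is an acyclic fibration, so it lifts against all
  cofibrations.  The model category axioms follow.

  On objects with trivial action, $\gamma$ is strong monoidal and
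  preserves colimits.  A pushout-product involving a map (b) adds no
  fixed points.  This proves the pushout-product axiom on generators.
  The unit axiom holds because $\gamma(Q\otimes X)=Q\otimes\gamma X$
  for $Q\in\M$.

  The right adjoints of the two functors are $m\mapsto m$ and
  $X\mapsto X^G$.  All four functors commute with $\gamma$, which
  inverts the units and counits.  Hence both pairs are Quillen
  equivalences.  Finally, let $U$ have underlying $G$-set $G$ and value
  $e$, and let $G$ act by translation.
\end{proof}

From now on $|G|=2$ and $\B=\M_G$.

\section{Simplicial sheaves}
We use small presheaves, as in \cite{chornydwyer}.  We also use a
positive model structure on diagrams indexed by the category $\Inj$ of
finite sets and injections, as in \cite{ns}.

Small presheaves of sets on $\B\times\Inj^\Op\times\Delta$ form a
complete and cocomplete category.  Give it the Day convolution in the
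first two variables and the cartesian product in the third.  Write
$h(b,k)$ for the presheaf represented by $(b,k,[0])$.  The monoidal
structure is closed, since
$[h(b,0),h(b',k)]=h([b,b'],k)$ and $[h(b,0),-]$ preserves colimits.

\begin{definition}
  $\E$ is the full subcategory of presheaves $X$ for which
  $X(b,k)\to X(U\otimes b,k)^G$ is always invertible.
\end{definition}

By Lemma \ref{lem:reflect}, $\E$ is closed monoidal.  It contains the
representables.  Taking $G$-fixed points commutes with limits, filtered
colimits, coproducts, and pushouts along monomorphisms.  Hence all of
these, and unions of subobjects, are computed in $\E$ as in presheaves.
We also write $U$ for $h(U,0)$, so that $U/G\cong e$ in $\E$.

Let $\mathcal G$ be the class of maps
\[
  h(U^{\otimes r}\otimes m,k)\otimes(\partial\Delta[n]\to\Delta[n]),
  \qquad m\in\M\text{ cofibrant},\quad k\ge1,\quad r,n\ge0.
\]
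Let $\mathcal G'$ consist of the maps in $\mathcal G$ with $r>0$,
together with the analogous horn inclusions with $r=0$.  Let
$\mathscr T$ be the full subcategory of $\B\times\Inj^\Op$ on the pairs
$(m,k)$ with $m\in\M$ cofibrant and $k\geq1$.

\begin{proposition}\label{prop:E}
  The classes $\mathcal G$ and $\mathcal G'$ have solution sets.  They
  generate a simplicial model structure on $\E$ satisfying the
  pushout-product axiom.  A map is a weak equivalence if and only if it
  is one at every object of $\mathscr T$.  The functor $U\otimes{-}$
  takes cofibrations to acyclic cofibrations.
\end{proposition}
\begin{proof}
  For fixed $k$ and a fixed simplicial inclusion, the lifting problems
  against a given map form a small presheaf on $\B$.  So it suffices to
  find a solution set for the maps $U^{\otimes r}\otimes m\to b$, with
  $r$ and $b$ fixed.  Such a map is a fixed point $s$ of
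  $X=[U^{\otimes r},b]$ together with a map $m\to X(\{s\})$, and the
  latter factors through a chosen cofibrant replacement.

  If $r>0$, then $h(U^{\otimes r}\otimes m,k)$ is empty on
  $\mathscr T$.  Hence relative $\mathcal G'$-cell complexes are weak
  equivalences.  The $\mathcal G$-injectives are exactly the
  $\mathcal G'$-injective weak equivalences, so we have a model
  structure.  The other assertions are immediate on generators.
\end{proof}

Weak equivalences in $\E$ are stable under filtered colimits, and all
pushouts along monomorphisms are homotopy pushouts.  We fix an acyclic
fibration $Q\to e$ in $\E$ with $Q$ cofibrant.

Choose a cosimplicial resolution $J^\bullet\to e$ in $\B$ and put
\[
  (Rb)(c,k)_n=\B\big(c\otimes(J^n)^{\otimes k},b\big).
\]
This defines a lax monoidal functor $R\colon\B\to\E$.  Its left adjoint
$F$ takes $h(c,k)\otimes\Delta[n]$ to $c\otimes(J^n)^{\otimes k}$.  The
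first two assertions below are the conditions for a weak monoidal
Quillen pair of \cite{ss}.

\begin{proposition}\label{prop:FR}
  $F\dashv R$ is a Quillen pair with the following properties.
  \begin{enumerate}
  \item $F(P\otimes P')\to FP\otimes FP'$ is a weak equivalence for
    cofibrant $P$ and $P'$.
  \item $FQ\to e$ is a weak equivalence.
  \item The right derived functor of $R$ is fully faithful.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Suppose $k\ge1$.  By the pushout-product axiom, the cocontinuous
  functor on $k$-fold simplicial sets defined by
  $J^{n_1}\otimes\dots\otimes J^{n_k}$ takes monomorphisms to
  cofibrations.  The left adjoint of the diagonal preserves
  monomorphisms, since it takes $\partial\Delta[n]$ to the union of the
  external powers of the faces.  Hence
  $c\otimes(J^\bullet)^{\otimes k}$ is a cosimplicial resolution of $c$
  for cofibrant $c$.  Together with Proposition \ref{prop:cover}, this
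  shows that $F$ is left Quillen.  The map in (1) compares two left
  Quillen bifunctors and is invertible on the objects $h(c,k)$, so (1)
  follows by induction over cells.

  The same induction shows that restriction embeds $\E_\infty$ fully
  faithfully in presheaves of spaces on $\mathscr T$.  The category of
  nonempty finite sets and injections is contractible, by the maps
  $k\to k\amalg1\leftarrow1$.  Thus $\mathscr T\to\B_\infty$,
  $(m,k)\mapsto m$, is a localization.  For fibrant $t$, the presheaf
  $Rt$ is the restriction of $\B_\infty(-,t)$.  This proves (3).

  Likewise $\Map(Q,Rt)$ is the homotopy limit of $\B_\infty(m,t)$ over
  all maps $m\to e$ with $m\in\M$ cofibrant.  The category of these
  maps localizes to $(\M/e)_\infty$, where a cofibrant replacement
  $q\to e$ is terminal.  So a lift $h(q,1)\to Q$ becomes a weak
  equivalence under $F$.  Since $q\otimes J^0\to e$ is a weak
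  equivalence, (2) follows.
\end{proof}

\section{Symmetric cubical objects over a tower}\label{sec:cubes}
We now construct closed monoidal categories
$\E=\E_0\subseteq\E_1\subseteq\cdots$, indexed by the ordinals below
$\kappa$.  The category $\E_{\beta+1}$ is obtained from $\E_\beta$ by
adjoining an \emph{interval}
\[
  A_\beta\xrightarrow{\ \partial_\beta\ }I_\beta\longrightarrow
  T_{\beta,j}\qquad(j<\theta_\beta).
\]
The maps $I_\beta\to T_{\beta,j}$ are called \emph{degeneracies}.

A \emph{word} is a finite multiset of ordinals.  We compare two words
by the multiplicity of the largest letter at which they differ.  This
is a well-ordering compatible with concatenation, and replacing a
letter by any word in smaller letters makes a word smaller.  Write
$I_w$ for the tensor product of the $I_\beta$ over the letters of $w$,
and $\partial_w$ for the pushout-product of the $\partial_\beta$.  In
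particular $\partial_\emptyset$ is $\emptyset\to e$.  The group
$\Aut(w)$ permutes equal letters.  An object is \emph{$\theta$-small}
if it lies in the closure under $\theta$-small colimits of the objects
$I_w\otimes P$ with $P\in\E$ representable.

\begin{definition}
  An \emph{interval datum} in $\E_\beta$ consists of
  \begin{enumerate}
  \item an uncountable regular cardinal $\theta_\beta<\kappa$, at least
    as large as all earlier ones;
  \item a tower of $\theta_\beta$-small objects $T_{\beta,j}$ whose
    transition maps $T_{\beta,j'}\to T_{\beta,j}$, for
    $j\le j'<\theta_\beta$, are strong epimorphisms;
  \item a $\theta_\beta$-small object $A_\beta$ with a cone
    $A_\beta\to T_{\beta,j}$.
  \end{enumerate}
\end{definition}

Write $\langle V,X\rangle$ for the coreflection of $[V,X]$ into $\E$,
and use the same notation for arrows.

\begin{definition}
  The elements of $X_w=\langle I_w,X\rangle$ are the \emph{cubes} of
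  $X$ of shape $w$.  A cube $I_w\otimes P\to X$ is \emph{degenerate} if
  it factors through a degeneracy in one of the tensor factors.  The
  degenerate cubes form a subobject $L_wX\subseteq X_w$.  An
  \emph{embedding} is a monomorphism $f$ such that $[s,f]$ is
  invertible for every degeneracy $s$.  The \emph{new cubes} of an
  embedding are the nondegenerate cubes of its target which do not lie
  in its source.
\end{definition}

\begin{theorem}\label{thm:stages}
  For any successive choice of interval data there are categories
  $\E_\alpha$ with the following properties, where $\beta<\alpha$.
  \begin{enumerate}
  \item $\E_\alpha$ is locally small, complete, cocomplete and closed
    monoidal.  The functor $\E_\beta\to\E_\alpha$ is a fully faithful
    strong monoidal left adjoint.
  \item The objects $I_w\otimes P$ generate $\E_\alpha$ under small
    colimits.  If $\theta$ is regular and $\theta\ge\theta_\beta$ for
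    all $\beta<\alpha$, the functors $X\mapsto X_w$ preserve
    $\theta$-filtered colimits.
  \item $\E_\beta\to\E_\alpha$ preserves $\theta_\beta$-small limits,
    and commutes with $[V,-]$ for $\theta_\beta$-small $V$.  For
    $X\in\E_\beta$ we have
    $[I_\beta^{\otimes k},X]=\colim_j[T_{\beta,j}^{\otimes k},X]$ in
    $\E_{\beta+1}$.
  \item Degeneracies are epimorphisms, and the pushout-product of any
    two is invertible.
  \item Embeddings are stable under pushout and transfinite
    composition, and the coreflections $\E_\alpha\to\E_\beta$ preserve
    these colimits.  A pushout induces a bijection on new cubes.  Every
    new cube of a transfinite composite comes from one of its factors.
  \item If $i\colon P\to P'$ is a monomorphism in $\E$, then
    $\partial_w\odot i$ is an embedding.  The natural map
    $\Aut(w)\times P'\to(I_w\otimes P')_w$ takes
    $\Aut(w)\times(P'\setminus P)$ bijectively onto the set of all its
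    new cubes.
  \end{enumerate}
\end{theorem}

The theorem holds for $\E_0$, and the rest of the section proves it by
induction.  The functors $X\mapsto X_w$ preserve limits and jointly
reflect isomorphisms.  So for $\theta$ as in (2), $\theta$-filtered
colimits commute with $\theta$-small limits and with $[V,-]$ for
$\theta$-small $V$.

\subsection{Gluing}
Suppose the theorem holds for $\E_\alpha$.  Let $\nu X$ be the pointed
set consisting of the nondegenerate cubes of $X$ and a basepoint.  It
is functorial if we identify all degenerate cubes with the basepoint.
An embedding is injective on cubes and reflects degeneracy, so $\nu$
preserves intersections of embeddings.  By (5) it preserves pushouts
along embeddings.

\begin{lemma}\label{lem:nu}
  A map $f$ is an embedding if and only if $\nu f$ is injective, and is
  invertible if and only if $\nu f$ is bijective.
\end{lemma}
\begin{proof}
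  Suppose $\nu f$ is injective.  We show by induction on $w$ that $f_w$
  is injective, and that a cube $x$ of shape $w$ factors through a
  degeneracy $s$ whenever $fx$ does.  Both assertions pass to colimits
  in the remaining tensor factors.  By induction they therefore hold
  when one factor $I_\beta$ of $I_w$ is replaced by any object of
  $\E_\beta$.

  If $fx$ factors through $s$, then $x$ is degenerate, say $x=ys'$.  If
  $s$ and $s'$ act on different factors, then $fy$ factors through $s$
  by (4), and hence so does $y$.  Suppose they act on the same factor
  $I_\beta$, and write $w=u\beta$.  We may assume that $s$ is $s'$
  followed by a transition map.  The coreflection of $[I_u\otimes P,f]$
  into $\E_\beta$ is a monomorphism, so $y$ factors through this strong
  epimorphism.  Thus $x$ factors through $s$ in both cases.

  Two cubes with the same image are now either both nondegenerate or
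  factor through the same degeneracy.  In either case they are equal.
  So $f$ is an embedding.  If $\nu f$ is bijective, the same induction
  shows that every $f_w$ is surjective.
\end{proof}

\begin{lemma}\label{lem:glue}
  Suppose $K$ is a contravariant diagram of embeddings, indexed by the
  nonempty subsets of a finite set $S$, whose square faces are all
  pullbacks.  Then $\nu(\colim K)$ is the union of the sets $\nu K(s)$,
  $s\in S$, and $\nu K(s)\cap\nu K(t)=\nu K(\{s,t\})$.
\end{lemma}
\begin{proof}
  This describes $\colim\nu K$, since the pullback conditions make the
  identifications along the $\nu K(\{s,t\})$ transitive.  We show that
  $\nu$ preserves the colimit by induction on $|S|$.  Fix $s\in S$.
  Then $\colim K=K(s)\amalg_{L'}L''$, where $L'$ and $L''$ are the
  colimits of $K(T\cup s)$ and $K(T)$ over nonempty
  $T\subseteq S\setminus s$.  By induction and Lemma \ref{lem:nu},
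  $L'\to K(s)$ is an embedding, so $\nu$ preserves this pushout.
\end{proof}

\subsection{Adjoining one interval}
Suppose $(\theta,T_j,A)$ is an interval datum in $\E_\alpha$, and put
$T_\theta=A$.  Let $\mathscr Q$ be the monoidal $\E_\alpha$-category
whose objects are finite sets $S$ with a labeling
$a\colon S\to\theta+1$, and whose hom objects are
\[
  \mathscr Q\big((S,a),(S',a')\big)=
  \coprod_{\substack{f\colon S\hookrightarrow S'\\ a'f\le a}}\
  \bigotimes_{s\in S'\setminus fS}T_{a's}.
\]
Composition uses the transition maps, and the tensor product is
disjoint union.  Equip the enriched presheaves on $\mathscr Q$ with Day
convolution, and let $y_j$ be represented by one point with label $j$.
We define $\E_{\alpha+1}$ by applying Lemma \ref{lem:reflect} to the
following maps, for $j<\theta$:
\begin{enumerate}
\item[(i)] the canonical maps $T_j\otimes e\to y_j$;
\item[(ii)] the codiagonals of the maps $s_j\colon y_\theta\to y_j$;
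\item[(iii)] the maps $s_j\odot s$, where $s$ is an earlier degeneracy
  or some $s_{j'}$.
\end{enumerate}
The interval $I_\alpha$ is the reflection of $y_\theta$.  Assertions
(2) and (4) of the theorem hold by construction.

Let $\mathscr L\supseteq\E_{\alpha+1}$ be the category of presheaves
local for the maps (i) alone.  Put
\[
  \Lambda=\colim_{j<\theta}[T_j,-],\qquad \Omega=[A,-].
\]
Since the $T_j$ and $A$ are $\theta$-small,
$\Lambda^k=\colim_j[T_j^{\otimes k},-]$ and $\Lambda$ commutes with
$\Omega$.  The functor $\Lambda$ preserves $\theta$-small limits and
embeddings.  An object of $\mathscr L$ is determined by its values
$X^S$ on the sets labeled entirely by $\theta$.  It amounts to a
symmetric sequence in $\E_\alpha$ with equivariant maps
\[
  d_s\colon X^S\to\Omega X^{S\setminus s},\qquad
  \sigma_s\colon\Lambda X^{S\setminus s}\to X^S
\]
satisfying the cubical identities: operators with different indices
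commute, and $d_s\sigma_s$ is restriction along $A\to T_j$.

For $X\in\E_\alpha$, the sequence $\Lambda^kX$, with all $\sigma_s$
invertible, is the free object of $\mathscr L$ with $X^0=X$.  It lies
in $\E_{\alpha+1}$ because the transition maps are strong epimorphisms.
This identifies the canonical strong monoidal functor
$\E_\alpha\to\E_{\alpha+1}$, and proves (1) and (3).

For $|S|=k$, define the latching and matching objects
\[
  \ell_kX=\colim_{\emptyset\ne T\subseteq S}\Lambda^TX^{S\setminus T},
  \qquad
  m_kX=\lim_{\emptyset\ne T\subseteq S}\Omega^TX^{S\setminus T}.
\]
The cubical identities prescribe each $d_s\sigma_t$ in terms of the
structure in degrees below $k$.  The identities in those degrees make
these composites into a $\Sigma_k$-map $\ell_kX\to m_kX$.  Extending
$X$ to degree $k$ amounts to factoring this map equivariantly, and
morphisms extend in the same way.  Colimits in $\mathscr L$ are
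therefore given inductively by
\[
  Y^k=(\colim_iX_i^k)\amalg_{\colim_i\ell_kX_i}\ell_kY .
\]
For $f\colon X\to Y$ write
$\lambda_kf\colon X^k\amalg_{\ell_kX}\ell_kY\to Y^k$.  By this formula,
$\lambda_k$ takes pushouts to pushouts.  It takes a transfinite
composite to a transfinite composite of pushouts of its values on the
factors.

The maps $[T_j,K]\to\Lambda K$ are embeddings, and their naturality
squares for monomorphisms $K\to K'$ are pullbacks.  Both facts follow
from the transition maps being strong epimorphisms.  They allow us to
replace the functors $[T_j,-]$ by $\Lambda$ in conditions (ii) and
(iii), and in the definition of an embedding:
\begin{enumerate}
\item[(A)] $X\in\mathscr L$ lies in $\E_{\alpha+1}$ if and only if each
  $\sigma_s$ is an embedding and, for $s\ne t$, the intersection of
  $\sigma_s$ and $\sigma_t$ is $\Lambda^2X^{S\setminus\{s,t\}}$.
\item[(B)] A map $f$ in $\E_{\alpha+1}$ is an embedding if and only if
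  each $f^S$ is an embedding and its naturality squares for the
  $\sigma_s$ are pullbacks.
\end{enumerate}
The following is our Eilenberg--Zilber lemma.

\begin{lemma}\label{lem:ez}
  Suppose $f\colon X\to Y$ is a map in $\mathscr L$ and
  $X\in\E_{\alpha+1}$.  All the maps $\lambda_kf$ are embeddings if and
  only if $Y\in\E_{\alpha+1}$ and $f$ is an embedding.  In that case
  the new cubes of $f$ are the new cubes of the maps $\lambda_kf$.
\end{lemma}
\begin{proof}
  Suppose (A) for $Y$ and (B) for $f$ hold in degrees below $k=|S|$.
  Lemma \ref{lem:glue} applies to $K_Y(T)=\Lambda^TY^{S\setminus T}$
  and to $K_X$.  The transformation $K_X\to K_Y$ is cartesian, so
  $\nu\ell_kX\subseteq\nu\ell_kY$ and
  $\nu\ell_kX\cap\nu K_Y(s)=\nu K_X(s)$.

  By Lemma \ref{lem:nu}, condition (A) in degree $k$ now says that
  $\nu\ell_kY\to\nu Y^k$ is injective.  Given this, (B) in degree $k$
  says that $\nu X^k\to\nu Y^k$ is injective and
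  $\nu X^k\cap\nu\ell_kY=\nu\ell_kX$.  Since $\ell_kX\to X^k$ is an
  embedding, these conditions together say exactly that
  $\nu\lambda_kf$ is injective.

  A cube of $Y$ whose shape contains $\alpha$ exactly $k$ times is a
  cube of $Y^k$.  It is nondegenerate if and only if it lies in
  $\nu Y^k\setminus\nu\ell_kY$.  This gives the last assertion.
\end{proof}

Form a pushout or a transfinite composite of embeddings in
$\mathscr L$.  By Lemma \ref{lem:ez} and (5) for $\E_\alpha$, it lies
in $\E_{\alpha+1}$ and has the asserted new cubes.  The coreflection
$X\mapsto X^0$ preserves it.  This proves (5).

Suppose $g\colon V\to V'$ is an embedding in $\E_\alpha$, and let $X$
be the source of $\partial_\alpha^{\odot k}\odot g$.  The target is the
universal object $Y$ under $X$ with a map $V'\to Y^k$ which extends
$V\to X^k$ and has the prescribed faces.  In $\mathscr L$, the
universal solution has $\lambda_k$ a pushout of $\Sigma_k\times g$ and
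all other $\lambda_l$ invertible.  By Lemma \ref{lem:ez} it lies in
$\E_{\alpha+1}$.  Taking $g=\partial_u\odot i$ proves (6).

\subsection{Limit ordinals}
Suppose $\alpha$ is a limit ordinal.  Consider families of objects
$X(\beta)\in\E_\beta$, $\beta<\alpha$, with compatible maps
$X(\beta)\to X(\beta')$ for $\beta\le\beta'$.  They have levelwise
limits, colimits and tensor products, and internal homs given by ends.
Let $e_\beta$ be the family which is $\emptyset$ below $\beta$ and $e$
from $\beta$ on.  Define $\E_\alpha$ by applying Lemma
\ref{lem:reflect} to the maps $e_\beta\to e$.  It consists of the
families in which $X(\beta)$ is the coreflection of $X(\beta')$.

An object of $\E_\beta$ gives such a family, constant from $\beta$ on,
and this proves (1).  Every family is the colimit of its terms.
Limits, the filtered colimits in (2), the colimits in (5), and the
functors $[V,-]$ for $V\in\E_\beta$ are computed levelwise from $\beta$
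on.  Since each word involves only finitely many letters, the other
assertions follow from the earlier stages.  This completes the proof of
Theorem \ref{thm:stages}.

\part{The simplicial model}\label{part:two}

\section{Cofibrations and cellular equivalences}
The classes of maps $\partial_w\odot i$, with $i$ in $\mathcal G$ or in
$\mathcal G'$, have solution sets in $\E_\alpha$.  Indeed, a lifting
problem against $f$ is a lifting problem of $i$ against
$\langle\partial_w,f\rangle$ in $\E$.  They therefore generate two weak
factorization systems, which we call (\emph{cofibrations},
\emph{trivial fibrations}) and (\emph{anodyne maps}, \emph{naive
fibrations}).  The pushout-product and simplicial axioms hold for them,
since they hold on generators.  Each $\partial_w$ is a virtual
cofibration, with anodyne maps in place of acyclic cofibrations, and
$U\otimes{-}$ takes cofibrations to anodyne maps.  By Theorem
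\ref{thm:stages}, cofibrations are embeddings.

From now on we assume that each $A_\beta$ is cofibrant, that the maps
$A_\beta\to T_{\beta,j}$ are cofibrations, and that the $\theta_\beta$
are unbounded in $\kappa$.  Put $\N=\bigcup_{\alpha<\kappa}\E_\alpha$.

\begin{proposition}
  $\N$ is locally small, complete, cocomplete and closed monoidal.  The
  inclusions $\E_\beta\to\E_\alpha$ preserve all four classes of maps,
  so the two weak factorization systems extend to $\N$.
\end{proposition}
\begin{proof}
  A small diagram lies in some $\E_\beta$.  If $\beta$ is large enough,
  its limit is preserved at all later stages, by Theorem
  \ref{thm:stages}(3).  The same holds for internal homs.  Colimits and
  the left classes are always preserved.

  Suppose $p$ is a naive or trivial fibration in $\E_\beta$.  By the
  same assertion, $[\partial_\beta^{\odot k},p]$ is the
  $\theta_\beta$-filtered colimit of the maps
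  $[(A_\beta\to T_{\beta,j})^{\odot k},p]$.  These are fibrations of
  the same kind.  So is their colimit, because the generators have
  $\theta_\beta$-small sources and targets.  Hence $p$ remains such a
  fibration in $\E_{\beta+1}$.  Limit ordinals add no generators.
\end{proof}

Let $C_w$ be the class generated by the maps $\partial_u\odot i$, with
$u<w$ and $i\in\mathcal G$, under pushouts, transfinite composition and
retracts.  Say that $V$ is \emph{below $w$} if $V\otimes i\in C_w$ for
all $i\in\mathcal G$.  Replacing one or more factors $I_\beta$ of $I_w$
by cofibrant objects of the corresponding $\E_\beta$ gives an object
below $w$.  The source of $\partial_w$ is also below $w$.  Both
statements follow by factoring $\emptyset\to I_\beta$ through $A_\beta$
and using $\partial_u\odot\partial_v=\partial_{uv}$.

\begin{lemma}\label{lem:induction}
  Suppose $\mathcal P$ is a class of cofibrant objects of $\N$ which
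  contains those of $\E$ and is closed under retracts, pushouts along
  cofibrations, and transfinite composition of cofibrations.  Suppose
  that for each word $u\delta$ with largest letter $\delta$, and each
  cofibrant $P\in\E$, the following holds: if
  $V\otimes I_u\otimes P\in\mathcal P$ for all cofibrant
  $V\in\E_\delta$, then $I_{u\delta}\otimes P\in\mathcal P$.  Then
  $\mathcal P$ contains every cofibrant object.
\end{lemma}
\begin{proof}
  We show by induction on $w$ that $\mathcal P$ contains each $V$ with
  $\emptyset\to V$ in $C_w$, and each $I_w\otimes P$.  The inductive
  hypothesis puts the sources and targets of the generators of $C_w$ in
  $\mathcal P$.  This gives the first assertion, and the second follows
  from it by assumption.
\end{proof}

\begin{definition}
  A map $X\to Y$ in $\N$ is a \emph{cellular equivalence} if, for every
  $w$, the square from $L_wX\to X_w$ to $L_wY\to Y_w$ is a homotopy
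  pushout in $\E$.
\end{definition}

\begin{proposition}\label{prop:cellular}
  \begin{enumerate}
  \item If $f$ is a cellular equivalence, then $g$ is one if and only
    if $gf$ is.
  \item If $g$ is a trivial fibration, then $f$ is a cellular
    equivalence if and only if $gf$ is.
  \item Cellular equivalences are stable under pushout along
    embeddings.
  \item A naive fibration which is a cellular equivalence is a trivial
    fibration.  A map is a cellular equivalence if and only if it is an
    anodyne map followed by a trivial fibration.
  \end{enumerate}
\end{proposition}
\begin{proof}
  Assertion (1) is the pasting law for homotopy pushouts.

  The object $L_wX$ is a finite union, with one term for each factor of
  $I_w$.  By Theorem \ref{thm:stages}(4), each intersection of these
  terms is a filtered colimit of objects $\langle V,X\rangle$, where
  $V$ is obtained by replacing some factors $I_\beta$ by $T_{\beta,j}$.
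  Hence
  \begin{equation}\label{eq:latching}
    \text{$L_wg$ is a weak equivalence if $\langle V,g\rangle$ is one
    for all $V$ below $w$.}
  \end{equation}
  So a trivial fibration $g$ induces weak equivalences $L_wg$ and
  $g_w$, which proves (2).

  For an embedding $X\to Y$ we have
  $X_w\amalg_{L_wX}L_wY=X_w\cup L_wY$, and the complement of this union
  in $Y_w$ consists of the new cubes.  Suppose $X'\to Y'$ is a pushout
  of $X\to Y$.  By Theorem \ref{thm:stages}(5), the inclusion
  $X'_w\cup L_wY'\to Y'_w$ is a pushout of $X_w\cup L_wY\to Y_w$.  If
  $X\to X'$ is a cellular equivalence, the pasting law shows that the
  square from $L_wY\to X_w\cup L_wY$ to $L_wY'\to X'_w\cup L_wY'$ is a
  homotopy pushout.  Pasting these two squares proves (3).

  By Theorem \ref{thm:stages}(5) and (6), if $X\to Y$ is a relative
  cell complex on the anodyne generators, then $X_w\cup L_wY\to Y_w$ is
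  a relative $\mathcal G'$-cell complex.  So anodyne maps are cellular
  equivalences.  Suppose $g$ is a naive fibration and a cellular
  equivalence, and suppose $\langle\partial_u,g\rangle$ is acyclic for
  all $u<w$.  Then $\langle V,g\rangle$ is an acyclic fibration for all
  $V$ below $w$.  By \eqref{eq:latching}, $L_wg$ is a weak equivalence,
  and hence so is $g_w$.  Since the source of $\partial_w$ is below
  $w$, the fibration $\langle\partial_w,g\rangle$ is acyclic.  By
  induction $g$ is a trivial fibration.  The rest of (4) follows by
  factoring and using (1).
\end{proof}

\section{The local model structure}

\subsection{Choosing the intervals}\label{sec:towers}
Let $\mathcal F$ be the class of maps $[i,Rp]$, where $p$ is a
fibration in $\B$ and
$i=h(e,k)\otimes(\partial\Delta[n]\to\Delta[n])$ with $k,n\ge0$.  These
maps $i$ are virtual cofibrations, so $\mathcal F$ consists of naive
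fibrations.  It contains the maps $Rp$.  It also contains $[i,Rp]$ for
all $i\in\mathcal G$, since $[h(c,0),Rp]=R[c,p]$.

\begin{lemma}\label{lem:solution}
  For each map $f$ in $\N$, all squares from $f$ to members of
  $\mathcal F$ factor through a small set of such squares.
\end{lemma}
\begin{proof}
  For each $V\in\N$ the functor $\Hom(V,R-)$ on $\B$ is small.  Indeed,
  it is corepresentable for $V\in\E$.  The property passes to small
  colimits of objects $V$ by Section \ref{sec:prelim}(1).  It holds for
  $I_w\otimes P$ by induction on $w$, applying Theorem
  \ref{thm:stages}(3) to the largest letter.

  Fix one of the countably many maps $i$.  The squares $f\odot i\to Rg$
  then form a small functor of the arrow $g$ of $\B$, so they factor
  through a small set of squares $f\odot i\to Rg_0$.  Factor each $g_0$
  as an acyclic cofibration followed by a fibration $p_0$.  Every
  square from $g_0$ to a fibration factors through $p_0$.
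\end{proof}

We choose the interval data in $\kappa$ consecutive blocks.  Each block
treats one map $X\to Y$, with $X$ cofibrant, from the category
$\E_\alpha$ constructed so far.  Each $\E_\alpha$ has at most $\kappa$
arrows up to isomorphism, so we can arrange that every such map in $\N$
is eventually treated.

\subsubsection*{The tower}
In $\E_\alpha$ we construct a tower $Y_j$, $j<\kappa$, under $X$.  At
each step we factor a map $X\to Y'_j$ as a cofibration $X\to Y_j$
followed by a trivial fibration.  Here $Y'_0=Y$, and
$Y'_j=\lim_{i<j}Y_i$ for limit $j$.  For a successor, apply Lemma
\ref{lem:solution} to $X\to Y_j$, pull the resulting members of
$\mathcal F$ back to $Y_j$, and let $Y'_{j+1}$ be their fiber product
over $Y_j$.  Thus every square from $X\to Y_j$ to a member of
$\mathcal F$ has a diagonal after restriction to $Y_{j+1}$.

Since $\kappa$ is Mahlo, there is an uncountable regular
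$\theta<\kappa$, larger than all cardinals used in earlier blocks, with
the following properties: $X$, $Q$ and all $Y_j$ with $j<\theta$ are
$\theta$-small, and all fiber products taken before stage $\theta$ have
fewer than $\theta$ factors.  We keep only the terms with $j<\theta$.

The transition maps are naive fibrations between cofibrant objects.
Since $\emptyset\to U\otimes Y_j$ is anodyne, the regular epimorphism
$U\otimes Y_j\to Y_j$ factors through each $Y_{j'}\to Y_j$.  The
transition maps are therefore strong epimorphisms, in $\E_\alpha$ and
at all later stages.

\subsubsection*{Caps}
Suppose $X\to A$ is a cofibration at some stage of the block, $A$ is
$\theta$-small, and $A\to Y_j$ is a cone under $X$.  Let $T_j$ be the
simplicial mapping cylinder of $A\to Y_j$ relative to $X$.  Then
$A\to T_j$ is a cofibration and $Y_j\to T_j$ is anodyne.  The
transition maps of the $T_j$ are pushouts of those of the $Y_j$, so we
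have an interval datum.  Adjoin the interval $I$, and define the
\emph{cap} of $A$ by
\[
  A^+=A\amalg_{Q\otimes A}Q\otimes I .
\]
It is $\theta$-small and $A\to A^+$ is a cofibration.  The cone extends
to $A^+$ by means of $Q\otimes I\to I\to T_j\to Y_j$.

All our intervals arise in this way.  If $I=I_\beta$, we write
$X_\beta$ for $X$.  We claim that
\begin{equation}\label{eq:llp}
  \text{$X_\beta\to I_\beta$ has the left lifting property against
  $\mathcal F$.}
\end{equation}
Indeed, a map from $I$ to an object of $\E$ factors through some $T_j$.
Solve the lifting problem on $Y_{j+1}$, and extend the solution over
the anodyne map $Y_{j+1}\to T_{j+1}$.

\subsubsection*{The block}
We use a form of the fat small object argument \cite{mrv}.  In $\theta$
rounds we build a well-founded poset $D$ and a diagram $(V_d)_{d\in D}$
of $\theta$-small objects under $X$, with compatible cones to the
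tower.  Start with the empty poset.

In a given round, let $Z$ be the limit of the tower in the current
category.  For each lower set $D'$ of the current poset with
$|D'|<\theta$, let $V_{D'}$ be the colimit over $D'$, taken under $X$.
Choose a solution set of squares from generating cofibrations to
$V_{D'}\to Z$, and add the square from $\emptyset\to\emptyset$.  For
each square, form the pushout $V_{D'}\to A$.  Add an element $d$ whose
predecessors are the elements of $D'$, and put $V_d=A^+$.  The
intervals required are adjoined in any order.

At the end of the block, $D$ is small and $\theta$-directed.  Put
$V_D=\colim_DV_d$, and let $Z$ now be the limit of the tower in the
category reached.  Then $V_D\to Z$ is a trivial fibration.  Indeed, a
generating cofibration belongs to some round, and a map from its source
to $V_D$ factors through some $V_d$, so each lifting problem is solved
in a later round.

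The limits used in the tower are $\theta$-small, and later blocks use
cardinals larger than $\theta$.  So these limits, and $Z$, are limits
in $\N$.  We have obtained a factorization
\begin{equation}\label{eq:factor}
  X\longrightarrow V_D\longrightarrow Y
\end{equation}
whose second map is built in $\N$ from trivial fibrations and members
of $\mathcal F$ by products, pullbacks and limits of towers.

\subsection{Local equivalences}
\begin{definition}
  Let $W$ be the class of maps in $\N$ whose cofibrant replacement
  induces a weak equivalence on $\Map(-,Rt)$ for every fibrant
  $t\in\B$.
\end{definition}

Cofibrant replacement is well defined up to simplicial homotopy.  So
$W$ is closed under retracts and has the two-out-of-three property.  By
Proposition \ref{prop:cellular} it contains the cellular equivalences.

For cofibrant $V$ and a map $V\to Rb$, put
$\Phi_V(z)=\Map_{Rb}(V,Rz)$, where $z\to b$ is a fibration.  This
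functor preserves acyclic fibrations, so it defines a functor from
$(\B/b)_\infty$ to spaces.  Call a map $V'\to V$ of cofibrant objects
an \emph{$R$-equivalence} if $\Phi_V\to\Phi_{V'}$ is an equivalence for
every map $V\to Rb$.  For a cofibration, this says that its simplicial
pullback-hom with $Rp$ is an acyclic Kan fibration for every fibration
$p$.  If $f$ is an $R$-equivalence and so is $g$ or $gf$, then both
are.

\begin{proposition}\label{prop:local}
  Suppose $V\in\N$ is cofibrant.
  \begin{enumerate}
  \item Each map $X_\beta\otimes V\to I_\beta\otimes V$ is an
    $R$-equivalence.
  \item $\Phi_V$ is corepresentable for every map $V\to Rb$.
  \item A map of cofibrant objects lies in $W$ if and only if it is an
    $R$-equivalence.
  \item The functor $V\otimes{-}$ preserves maps in $W$ between
    cofibrant objects, and $Q\otimes V\to V$ lies in $W$.
  \end{enumerate}
\end{proposition}
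\begin{proof}
  We use Lemma \ref{lem:induction} for (1), (2) and (4).  Its closure
  conditions hold because $\Phi$ takes the colimits in question to
  homotopy limits, and because $(\B/b)_\infty$ is cocomplete.

  For (1) we also use induction on $\beta$.  The case $V\in\E$ follows
  from \eqref{eq:llp}.  Suppose $V=I_\delta\otimes I_u\otimes P$, as in
  the lemma.  If $\delta\ge\beta$, Theorem \ref{thm:stages}(3) writes
  the pullback-hom with $Rp$ as the filtered colimit of those for
  $T_{\delta,j}\otimes I_u\otimes P$, and these are acyclic by
  hypothesis.  If $\delta<\beta$, tensor the square
  \[
    \begin{matrix}
      X_\beta\otimes X_\delta&\longrightarrow&I_\beta\otimes X_\delta\\
      \downarrow&&\downarrow\\
      X_\beta\otimes I_\delta&\longrightarrow&I_\beta\otimes I_\delta
    \end{matrix}
  \]
  with $I_u\otimes P$.  The vertical maps become $R$-equivalences by
  induction on $\beta$, and the top map by hypothesis.  Hence so does
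  the bottom map.

  For (2), $\Phi_V$ is corepresented by $FV$ if $V\in\E$.  The
  inductive step follows from (1).

  For (3), taking $b$ terminal shows that $R$-equivalences lie in $W$.
  Conversely, suppose $V'\to V$ lies in $W$.  By (2),
  $\Phi_V\to\Phi_{V'}$ is induced by a map $v'\to v$ in
  $(\B/b)_\infty$.  Evaluating at the objects $b\times t$, with $t$
  fibrant, shows that this map is invertible in $\B_\infty$.  The
  forgetful functor is conservative, so it is invertible in
  $(\B/b)_\infty$.

  For (4), suppose $P$ is the source or target of a map in
  $\mathcal G$.  By Proposition \ref{prop:FR}(1), $R[FP,t]\to[P,Rt]$ is
  a weak equivalence between fibrant objects of $\E$.  So the two are
  joined by a span of trivial fibrations, and the first assertion holds
  for $P$.  It follows for all cofibrant objects of $\E$.  The second
  assertion holds for these by Proposition \ref{prop:FR}(1) and (2).
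  Both inductive steps follow from (1) and two-out-of-three.
\end{proof}

\begin{theorem}\label{thm:N}
  The cofibrations and $W$ make $\N$ a left proper, simplicial,
  monoidal model category.  The functor $R\colon\B\to\N$ preserves
  finite limits, fibrations and acyclic fibrations.
\end{theorem}
\begin{proof}
  Call a cofibration \emph{basic} if it lies in $W$ and has cofibrant
  source.  Call a naive fibration \emph{local} if it lifts against all
  basic maps.  The maps $Rp$ are local by Proposition
  \ref{prop:local}(3).  By Proposition \ref{prop:local}(4), the
  pushout-product of a basic map with a cofibration $i$ of cofibrant
  objects is basic.  Tensoring with $Q$ shows that this also holds for
  the maps $i$ defining $\mathcal F$.  Hence all members of
  $\mathcal F$ are local.

  \emph{Local fibrations lift against every cofibration $X\to Y$ in
  $W$.}  Choose a basic map $X'\to Y'$ mapping to it by trivial
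  fibrations, and put $Y_1=X\amalg_{X'}Y'$.  By Proposition
  \ref{prop:cellular}, $Y'\to Y_1$ is a cellular equivalence, and hence
  so is $Y_1\to Y$.  Factor the latter as an anodyne map $Y_1\to Y_2$
  followed by a trivial fibration.  Then $X\to Y$ is a retract of
  $X\to Y_1\to Y_2$, which is a pushout of a basic map followed by an
  anodyne map.

  \emph{Every map $X\to Y$ is a map in $W$ followed by a local
  fibration.}  If $X$ is cofibrant, use \eqref{eq:factor}.  Its second
  map is local.  For each cap, the maps $Q\otimes A\to A$,
  $Q\otimes X\to X$ and $Q\otimes X\to Q\otimes I$ lie in $W$, and
  hence so does $X\to A^+$.  So $d\mapsto\Map(V_d,Rt)$ is a Reedy
  fibrant diagram over $\Map(X,Rt)$ which is weakly equivalent to the
  terminal one.  Passing to the limit shows that $X\to V_D$ lies in
  $W$.

  In general, take a cofibrant replacement $X'\to X$.  Factor $X'\to Y$
  as a basic map $X'\to Z$ followed by a local fibration.  Factor
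  $X\amalg_{X'}Z\to Y$ as an anodyne map followed by a naive fibration
  $Z'\to Y$.  Then $Z\to Z'$ is a cellular equivalence, so $X\to Z'$
  lies in $W$.  Let $Z''$ be the mapping path object of $Z\to Z'$ over
  $Y$.  The projection $Z''\to Z$ is a trivial fibration.  The
  projection $Z''\to Z'$ is a naive fibration, and is trivial by
  Proposition \ref{prop:cellular}(1), (2) and (4).  Thus $Z''\to Y$ is
  local.  Since basic maps have cofibrant source, so is $Z'\to Y$.

  Lemma \ref{lem:recognize} now gives the model structure.  Its acyclic
  cofibrations are generated by basic and anodyne maps, so the
  pushout-product and simplicial axioms follow from the first
  paragraph.  The unit axiom is Proposition \ref{prop:local}(4).  For
  left properness it suffices to push out trivial fibrations along
  cofibrations, and Proposition \ref{prop:cellular}(3) applies.
\end{proof}

\section{The Quillen equivalences}

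\subsection{Comparison with $\B$}
The functor $R\colon\B\to\N$ need not have a left adjoint, so we
compare the two categories through their gluing.  Let $\K$ be the
category of pairs $(n,b)$ equipped with a map $n\to Rb$.  Colimits,
finite limits and tensor products are componentwise.  General limits
and internal homs are given by
\[
  \big(\lim n_i\times_{\lim Rb_i}R\lim b_i,\ \lim b_i\big),\qquad
  \big([n,n']\times_{[n,Rb']}R[b,b'],\ [b,b']\big).
\]
The Reedy construction gives $\K$ a model structure with componentwise
cofibrations and weak equivalences.  A map $(n,b)\to(n',b')$ is a
fibration if $b\to b'$ and $n\to n'\times_{Rb'}Rb$ are fibrations.

Let $W'$ be the class of maps whose first component lies in $W$, and
call a fibration in $W'$ \emph{special}.  The first component of a
special fibration is a trivial fibration, so special fibrations are
stable under pullback.

\begin{definition}
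  A componentwise cofibrant object $(n,b)$ is \emph{balanced} if
  $n\to Rb$ exhibits $b$ as corepresenting the functor
  $t\mapsto\Map(n,Rt)$ on $\B_\infty$.
\end{definition}

By Proposition \ref{prop:FR}(3), it is equivalent to ask that $n\to Rt$
lie in $W$ for a fibrant replacement $b\to t$.

\begin{lemma}\label{lem:balanced}
  \begin{enumerate}
  \item Every object receives a map in $W'$ from a balanced object.
  \item If $A$ is balanced, $\emptyset\to A$ lifts against special
    fibrations.
  \item A tensor product of balanced objects is balanced.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), we may assume that $n$ is cofibrant.  Corepresent $\Phi_n$
  by a fibration $v\to b$ with $v$ cofibrant, and represent the
  universal element by a map $n\to Rv$ over $Rb$.  Evaluation at the
  objects $b\times t$ shows that $(n,v)$ is balanced.

  For (2), it suffices to split a special fibration
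  $(n',b')\to(n,b)$ with balanced target.  A section of $n'\to n$ gives
  a point of $\Phi_n(b')$.  Since $(n,b)$ is balanced, the object
  corepresenting $\Phi_n$ is terminal in $(\B/b)_\infty$.  So this
  point is homotopic to one induced by a section of $b'\to b$.  Lifting
  the homotopy along $n'\to n\times_{Rb}Rb'$ makes the two sections
  compatible.

  For (3), suppose $(n,b)$ and $(n',b')$ are balanced.  We may assume
  that $b$ and $b'$ are fibrant.  Choose cofibrant replacements
  $a\to Rb$ and $a'\to Rb'$ in $\E$.  Lifts $n\to a$ and $n'\to a'$ lie
  in $W$, and hence so does their tensor product.  By Proposition
  \ref{prop:FR}, the map
  $F(a\otimes a')\to Fa\otimes Fa'\to b\otimes b'$ is a weak
  equivalence, as required.
\end{proof}

\begin{proposition}\label{prop:K}
  $\K$ is a monoidal model category with the same fibrations and with
  weak equivalences $W'$.  The projections $\K\to\B$ and $\K\to\N$ are
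  strong monoidal left Quillen equivalences.
\end{proposition}
\begin{proof}
  Let $C'$ be the class of maps which lift against special fibrations.
  A componentwise cofibration $A\to A'$ lies in $C'$ if
  $\emptyset\to A$ and $\emptyset\to A'$ do.  Indeed, given a lifting
  problem against a special fibration $X\to Y$, choose any lift
  $A'\to X$ over $Y$.  The fibration from a fiberwise path object to
  $X\times_YX$ is special, so the two maps $A\to X$ are homotopic over
  $Y$.  Homotopy extension corrects the lift.

  Suppose $X\to Y$ is any map.  By Lemma \ref{lem:balanced} there are
  special fibrations $A\to X$ and $A'\to Y$ with balanced sources, and
  a map $A\to A'$ over $X\to Y$.  After a Reedy factorization we may
  assume that it is a componentwise cofibration.  Then
  $X\to X\amalg_AA'$ lies in $C'$, and $X\amalg_AA'\to Y$ lies in $W'$
  because $\N$ is left proper.  The dual of Lemma \ref{lem:recognize}
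  gives the model structure.  Its cofibrant objects are the balanced
  ones.

  The class $C'$ is generated by componentwise acyclic cofibrations and
  by cofibrations between balanced objects.  So the pushout-product
  axiom follows from Lemma \ref{lem:balanced}(3) and the first
  paragraph.  The map $(Q,FQ)\to(e,e)$ is a cofibrant replacement and a
  weak equivalence in both components.  This gives the unit axiom and
  the unit condition for both projections.

  The projections are left Quillen, with right adjoints
  $b\mapsto(Rb,b)$ and $n\mapsto(n,\ast)$.  If $(n,b)$ is balanced and
  $t$ is fibrant, a map $b\to t$ is a weak equivalence if and only if
  $n\to Rt$ lies in $W$.  So the first pair is a Quillen equivalence.
  The second is one by the definition of $W'$.
\end{proof}

\subsection{A cofibrant unit}
It remains to enlarge the class of cofibrations, as Muro \cite{muro}
does in the combinatorial case.

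\begin{proposition}\label{prop:unit}
  Add the maps $e\otimes(\partial\Delta[n]\to\Delta[n])$ to the
  generating cofibrations of $\N$.  The resulting cofibrations and $W$
  define a left proper monoidal model category $\N'$.
\end{proposition}
\begin{proof}
  We first show that $u_X\colon Q\otimes X\to X$ lies in $W$ for every
  $X$.  For a cofibrant replacement $X'\to X$, the zigzag
  $X\leftarrow Q\otimes X'\to Q\otimes X$ defines a section $s_X$ of
  $u_X$ in the homotopy category, natural for maps of $\N$.  The two
  maps $Q\otimes Q\to Q$ are simplicially homotopic, since $Q\to e$ is
  a trivial fibration.  Hence
  \[
    s_Xu_X=(Q\otimes u_X)s_{Q\otimes X}=u_{Q\otimes X}s_{Q\otimes X}
    =\id .
  \]

  The enlarged class of generators gives a weak factorization system on
  each $\E_\alpha$, and so on $\N$.  Its right class consists of
  trivial fibrations and its left class $C''$ of embeddings.  The
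  functor $Q\otimes{-}$ takes $C''$ to cofibrations, and therefore
  takes $C''\cap W$ to acyclic cofibrations.

  Given $X\to Y$, factor it in $\N$ as a weak equivalence followed by a
  fibration $Z\to Y$.  Put $Z'=Y\times_{[Q,Y]}[Q,Z]$.  Then $Z'\to Y$
  lifts against $C''\cap W$.  For cofibrant $V$ over $Y$, the map
  $Z\to Z'$ induces the weak equivalence
  $\Map_Y(V,Z)\to\Map_Y(Q\otimes V,Z)$, so it lies in $W$.  Lemma
  \ref{lem:recognize} gives the model structure.

  The class $C''$ is closed under pushout-products, as one checks on
  generators.  The acyclic case follows from
  $Q\otimes Q\otimes(f\odot g)\cong(Q\otimes f)\odot(Q\otimes g)$.  The
  unit is cofibrant.  Left properness again follows from Proposition
  \ref{prop:cellular}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The identity $\N\to\N'$ is a strong monoidal left Quillen
  equivalence.  Together with Propositions \ref{prop:cover} and
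  \ref{prop:K}, it gives the required chain.  The strong monoidal left
  adjoint $K\mapsto e\otimes K$ from $\sSet$ to $\N'$ preserves
  cofibrations by construction.  It preserves weak equivalences because
  $K\mapsto Q\otimes K$ does.  Finally, $\N'$ is left proper by
  Proposition \ref{prop:unit}, and its cofibrations are embeddings.
\end{proof}

\begin{thebibliography}{99}

\bibitem{arakawa}
K.~Arakawa, \emph{On the equivalence of two approaches to
multiplicative homotopy theories}, arXiv:2603.23018.

\bibitem{bm}
C.~Berger and I.~Moerdijk, \emph{On an extension of the notion of Reedy
category}, Math. Z. \textbf{269} (2011).

\bibitem{chk}
C.~Cassidy, M.~H\'ebert, and G.~M. Kelly, \emph{Reflective
subcategories, localizations and factorization systems}, J. Austral.
Math. Soc. Ser. A \textbf{38} (1985).

\bibitem{chorny}
B.~Chorny, \emph{A generalization of Quillen's small object argument},
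J. Pure Appl. Algebra \textbf{204} (2006).

\bibitem{chornydwyer}
B.~Chorny and W.~G. Dwyer, \emph{Homotopy theory of small diagrams over
large categories}, Forum Math. \textbf{21} (2009).

\bibitem{cisinski}
D.-C. Cisinski, \emph{Higher categories and homotopical algebra},
Cambridge University Press, 2019.

\bibitem{day}
B.~Day, \emph{A reflection theorem for closed categories}, J. Pure
Appl. Algebra \textbf{2} (1972).

\bibitem{daylack}
B.~Day and S.~Lack, \emph{Limits of small functors}, J. Pure Appl.
Algebra \textbf{210} (2007).

\bibitem{duggerpres}
D.~Dugger, \emph{Combinatorial model categories have presentations},
Adv. Math. \textbf{164} (2001).

\bibitem{duggerreplacing}
D.~Dugger, \emph{Replacing model categories with simplicial ones},
Trans. Amer. Math. Soc. \textbf{353} (2001).

\bibitem{dk}
W.~G. Dwyer and D.~M. Kan, \emph{Function complexes in homotopical
algebra}, Topology \textbf{19} (1980).

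\bibitem{hovey}
M.~Hovey, \emph{Model categories}, American Mathematical Society, 1999.

\bibitem{hoveylist}
M.~Hovey, \emph{Algebraic topology problem list: model categories},
\url{https://www-users.cse.umn.edu/~tlawson/hovey/model.html}.

\bibitem{isaacson}
S.~B. Isaacson, \emph{Symmetric cubical sets}, J. Pure Appl. Algebra
\textbf{215} (2011).

\bibitem{mrv}
M.~Makkai, J.~Rosick\'y, and L.~Vok\v{r}\'{\i}nek, \emph{On a fat small
object argument}, Adv. Math. \textbf{254} (2014).

\bibitem{mazelgee}
A.~Mazel-Gee, \emph{Quillen adjunctions induce adjunctions of
quasicategories}, New York J. Math. \textbf{22} (2016).

\bibitem{muro}
F.~Muro, \emph{On the unit of a monoidal model category}, Topology
Appl. \textbf{191} (2015).

\bibitem{ns}
T.~Nikolaus and S.~Sagave, \emph{Presentably symmetric monoidal
$\infty$-categories are represented by symmetric monoidal model
categories}, Algebr. Geom. Topol. \textbf{17} (2017).

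\bibitem{rss}
C.~Rezk, S.~Schwede, and B.~Shipley, \emph{Simplicial structures on
model categories and functors}, Amer. J. Math. \textbf{123} (2001).

\bibitem{ss}
S.~Schwede and B.~Shipley, \emph{Equivalences of monoidal model
categories}, Algebr. Geom. Topol. \textbf{3} (2003).

\end{thebibliography}

\end{document}
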